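\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cork}{corank}

\title{Poisson cutoff profile for the inversion walk on tournaments\\ and sharp asymptotics at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

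\begin{document}

\maketitle

\begin{abstract}
The \emph{inversion walk} on labelled tournaments on $[n]$ repeatedly reverses all arcs inside a uniformly random set of vertices. Ai~\cite{Ai} showed that its total-variation distance $d_n(n-s)$ falls from $1$ to $0$ as $T(s):=\binom{s+1}{2}$ passes below $n$, and asked for the profile when $T(s)-n$ stays bounded. We prove that if $T(s)=n-k$ with $k\in\mathbb Z$ fixed, then
$$
 d_n(n-s)\longrightarrow e^{-\lambda}\frac{\lambda^{\lfloor\lambda\rfloor}}{\lfloor\lambda\rfloor!},
 \qquad \lambda=2^k\prod_{i\ge1}(1-4^{-i})^{-1}.
$$
This gives the mixing time exactly: for instance, $t_{\mix}^{(n)}(1/4)=n-\lfloor(\sqrt{8n-7}-1)/2\rfloor$ for all large $n$.

More generally, we determine both $d_n(t)$ and $1-d_n(t)$ up to a factor $1+o(1)$ at every time $t$. After the cutoff, the distance is governed by a sum of independent Poisson and Gaussian variables, and there is a second transition near $T(s)=n\log_2(3/2)$. We also obtain the limit law of the inversion distance between two random tournaments and of the minimum rank of a random graph over $\F_2$.
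\end{abstract}

\section{Introduction}

Let $m=\binom n2$, so that there are $2^m$ tournaments on the vertex set $[n]$. To \emph{invert} a set $X\subseteq[n]$ is to reverse each arc whose two ends lie in $X$. The \emph{inversion walk} inverts an independent, uniformly random subset of $[n]$ at each step. Its stationary law $\pi$ is uniform. We write $d_n(t)$ for the total-variation distance from $\pi$ after $t$ steps, which does not depend on the initial tournament, and $t_{\mix}^{(n)}(\varepsilon)=\min\{t:d_n(t)\le\varepsilon\}$.

Alon, Powierski, Savery, Scott, and Wilmer~\cite{APSSW} used the ranks of symmetric matrices over $\F_2$ to show that a random tournament needs $(1+o(1))n$ inversions to become transitive, and they raised the question of the mixing time. Ai~\cite{Ai} located it to within one step of $n-\sigma_n$, where
$$
 T(s):=\binom{s+1}2,\qquad \sigma_n:=\max\{s\ge0:T(s)\le n\}.
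$$
Put $\varphi_j:=\prod_{i=1}^j(1-2^{-i})$ and $\kappa:=1/\varphi_\infty=3.46\ldots$. The main theorem of~\cite{Ai} states that $d_n(n-s)\ge1-\kappa2^{n-T(s)}$, that $d_n(n-s)\to0$ when $T(s)-n\to-\infty$, and that $d_n(n+c)\le0.36\cdot2^{-c}$ for $c\ge0$. The behaviour for bounded $T(s)-n$ is the first open problem in~\cite[Section~7]{Ai}.

We solve this problem, and we replace each of the three estimates by an asymptotic equality. Define
$$
 \beta:=\prod_{i\ge1}(1-4^{-i})^{-1}=1.452\ldots,\qquad
 \lambda_c:=\beta\,2^{n-T(c)},\qquad
 \omega_t:=2^{-t}\sqrt{3^n/2},\qquad
 a_j:=\frac{2^{-j^2/2}}{\varphi_j}.
$$
For a Poisson variable $\Po(\lambda)$ of mean $\lambda>0$, let
$$
 \xi(\lambda):=\frac{\Po(\lambda)-\lambda}{\sqrt\lambda},\qquad
 \Phi(\lambda):=\frac12\E\Big|\frac{\Po(\lambda)}\lambda-1\Big|
 =e^{-\lambda}\frac{\lambda^{\lfloor\lambda\rfloor}}{\lfloor\lambda\rfloor!}.
$$
Let $\cN$ be a standard normal variable. We set $\xi(0):=0$ and take $\xi(\infty)$ to be standard normal, so that the law of $\xi(\lambda)$ is continuous on $[0,\infty]$. Finally, for $0\le c<n$, let $\cO_c$ be the set of symmetric $n\times n$ matrices over $\F_2$ with corank $c$ whose diagonal is not identically zero.

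\begin{theorem}\label{main}
Let $t=t_n\ge1$ be integers, put $s=n-t$, and let $n\to\infty$, possibly along a subsequence.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item If $s\ge0$ and $T(s)-n\to+\infty$, then $1-d_n(t)\sim2^{-m}|\cO_s|$. If also $t\to\infty$, this reads
$$1-d_n(t)\sim\beta\,2^{n-T(s)}.$$
\item If $s\ge0$ and $T(s)=n-k$ for a fixed $k\in\mathbb Z$, then
$$d_n(t)\longrightarrow\Phi(\beta2^k).$$
\item If $s\ge\sqrt n$ and $T(s)-n$ is bounded above, then
$$
 d_n(t)\sim\frac12\,\E\,\bigg|\lambda_s^{-1/2}\sum_{j\ge0}a_j\,\xi(\lambda_{s+2j})+\omega_t\cN\bigg|,
$$
where the random variables on the right are independent.
\item If $s\le\sqrt n$, and in particular if $t\ge n$, then
$$d_n(t)\sim\frac{3^{n/2}\,2^{-t}}{2\sqrt\pi}.$$
\end{enumerate}
\end{theorem}

Every sequence of times has a subsequence covered by (i), (iii) or (iv), so the theorem describes the whole curve $t\mapsto d_n(t)$.

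\begin{remark}
At most one Poisson variable in (iii) has a mean of constant order. If the distance from $n$ to the nearest triangular number tends to infinity, then none does, and (iii) becomes
$$
 d_n(t)\sim\frac1{\sqrt{2\pi}}\bigg(\omega_t^2+\frac1{\lambda_s}\sum_{0\le2j\le\sigma_n-s}a_j^2\bigg)^{1/2},
 \qquad (a_0^2,a_1^2,a_2^2,\dots)=(1,2,\tfrac49,\dots).
$$
In all cases, $d_n(n-s)$ has order $\min\{1,\,2^{(T(s)-n)/2}+(3/4)^{n/2}2^s\}$ for $0\le s\le n$. The two summands exchange dominance at $T(s)\sim n\log_2(3/2)$. For $t\ge n$, item (iv) improves the bound in~\cite{Ai} by a factor of order $(3/4)^{n/2}$.
\end{remark}

The function $\Phi$ decreases continuously from $1$ to $0$, and $\Phi(\beta)=0.339\ldots$, $\Phi(2\beta)=0.231\ldots$. The mixing time can therefore be read off.

\begin{corollary}\label{mixcor}
Let $\varepsilon\in(0,1)$ differ from all the numbers $\Phi(\beta2^k)$, $k\in\mathbb Z$, and let $k_\varepsilon$ be the least integer with $\Phi(\beta2^{k_\varepsilon})<\varepsilon$. Then
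$$t_{\mix}^{(n)}(\varepsilon)=n-\sigma_{n-k_\varepsilon}$$
for all sufficiently large $n$. In particular, $t_{\mix}^{(n)}(1/4)=n-\sigma_{n-1}$ for all sufficiently large $n$.
\end{corollary}

Our second consequence concerns the set $B_t(T_0)$ of tournaments within $t$ inversions of $T_0$. The \emph{minimum rank} $\mathrm{mr}(G)$ of a graph $G$ is the least $\F_2$-rank obtained by filling in the diagonal of its adjacency matrix. Friedland and Loewy~\cite{FL} proved that its average is $(1-o(1))n$. Buchanan, Purcell, and Rombach~\cite{BPR} showed that it is within one of the number of cliques needed to write $G$ as a sum modulo $2$, which is the inversion distance in another guise.

\begin{corollary}\label{ballcor}
Uniformly for $0\le s\le n$, both $\pi(B_{n-s}(T_0))$ and $\Pr\big(\mathrm{mr}(G(n,\frac12))\le n-s\big)$ equal $1-e^{-\lambda_s}+o(1)$.
\end{corollary}

The density of the walk is essentially a weighted sum of the numbers $Z_c$ of ways to complete the diagonal of a random graph to a matrix of corank $c$. We show that the $Z_c$ fluctuate like independent Poisson variables, apart from one common Gaussian term produced by the characters of rank two. Since $\E Z_c$ can be exponentially large, this needs very precise independence of different completions. Exceptional graphs, such as those with an isolated vertex, are an obstacle to such precision. We remove their effect by a Fourier projection, after which the correlations between distant completions are smaller than any prescribed exponential (Proposition~\ref{key}).

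We take the Gram-matrix encoding, the count of non-zero eigenvalues and the support bound from~\cite{Ai}. Expanding moments over totally isotropic subspaces is familiar from the theory of stabilizer states~\cite{GNW}, and the Markov chain of coranks is a standard tool (see, for example,~\cite{KP}). The final moment recursion is a form of the identities of Stein~\cite{Stein} and Chen~\cite{Chen}.

Section~\ref{s:prelim} expresses the density through the $Z_c$, and Section~\ref{s:spectral} treats the characters of small rank. Section~\ref{s:decor} proves the decorrelation estimates, which Section~\ref{s:moments} turns into a joint limit theorem. Section~\ref{s:lower} handles times before the cutoff. The proofs are completed in Section~\ref{s:proof}, and Section~\ref{s:open} lists some remaining questions.

\section{Preliminaries and the matrix model}\label{s:prelim}

All vector spaces and matrices are over $\F_2$. The letter $C$ and the implied constants may depend on the fixed parameters $k,R,L$ introduced below, but never on $n$.

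Record a tournament by the graph of pairs on which it differs from the initial one. After $t$ steps this graph is the off-diagonal part of $M^\top M$, where $M$ is uniform in $\F_2^{t\times n}$ and its rows are the inverted sets~\cite[Proposition~2.2]{Ai}. Let $S$ be uniform in the space $\Sym_n$ of symmetric matrices; the norms $\|\cdot\|_p$ refer to this measure. Let $f_t(S)$ be the density of the walk with respect to $\pi$, evaluated at the off-diagonal part of $S$. Then
$$d_n(t)=\tfrac12\|f_t-1\|_1=1-\E\min(f_t,1).$$

We use two classical facts. First, $\cO_c$ is a single congruence class, consisting of the matrices $M^\top M$ with $M\in\F_2^{(n-c)\times n}$ of full rank~\cite{Albert}. Second, there are $2^{T(r)}\prod_{i\le r,\ i\text{ odd}}(1-2^{-i})$ invertible symmetric $r\times r$ matrices~\cite{MacW}. Choosing the kernel first, we get
\begin{equation}\label{corank}
 \Pr(\cork S=c)=2^{-T(c)}\frac{\varphi_n}{\varphi_c\,\varphi_{n-c}}\prod_{i\le n-c,\ i\text{ odd}}(1-2^{-i}).
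\end{equation}
Among matrices of corank $c$, the proportion with zero diagonal is at most $3\cdot2^{c-n}$, and it is $0$ when $c=n-1$.

The letter $D$ always denotes a diagonal matrix, and its \emph{weight} is its number of ones. Put
$$
 Z_c:=\#\{D:\cork(S+D)=c\},\qquad Z_c^*:=\#\{D:S+D\in\cO_c\},\qquad
 \bar\lambda_c:=\E Z_c^*=2^{-m}|\cO_c|.
$$
By~\eqref{corank}, $\E Z_c\le C\lambda_c$ always, $\bar\lambda_c$ has the same order as $\lambda_c$ for $c<n$, and
$$\E Z_c\sim\bar\lambda_c\sim\lambda_c\qquad\text{if }c\to\infty\text{ and }n-c\to\infty.$$
Also $0\le Z_c-Z_c^*\le1$ and $\E(Z_c-Z_c^*)\le C2^{c-n}\lambda_c$.

Let $0\le s<n$, $t=n-s$ and $p_c:=\Pr(M^\top M\in\cO_c)$. The law of $M^\top M$ is invariant under congruence, and its diagonal vanishes with probability $2^{-n}$. Hence
\begin{equation}\label{density}
 f_t=\sum_{s\le c<n}p_c\frac{Z_c^*}{\bar\lambda_c}+f^{\rm alt},\qquad f^{\rm alt}\ge0,\quad\E f^{\rm alt}=2^{-n}.
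\end{equation}
Here $p_s\ge1-2^{-s}$, since $M$ has full rank with at least this probability. Applying~\eqref{density} at time $n-c$ shows that, for $\sqrt n\le c\le2\sqrt n$,
\begin{equation}\label{compare}
 Z_c\le1+C\lambda_cf_{n-c},\qquad \|Z_c/\lambda_c-f_{n-c}\|_1\to0.
\end{equation}

\begin{lemma}\label{weights}
Let $\sqrt n\le s\le2\sqrt n$ and $b_i:=p_{s+i}(\lambda_s/\lambda_{s+i})^{1/2}$. Then $b_i\le C2^{-i/4}$ with $C$ absolute. For fixed $j$, we have $b_{2j}\to a_j$ and $b_{2j+1}\to0$.
\end{lemma}

\begin{proof}
Let $H=\ker M^\top\subseteq\F_2^t$. The rank of $M^\top M$ is the rank of the dot product on $H^\perp$, so
$$\cork(M^\top M)=s+\dim H+\dim(H\cap H^\perp).$$
A union bound over subspaces gives $\Pr(\dim H\ge j)\le\kappa2^{-j(s+j)}$. Moreover $(\lambda_s/\lambda_{s+i})^{1/2}=2^{(is+T(i))/2}$. Corank $s+2j-1$ requires $\dim H\ge j$, whence $b_{2j-1}\le\kappa2^{-s/2-j/2}$. In the same way, the event $\dim H\ge j+1$ contributes at most $\kappa2^{-s-j}$ to $b_{2j}$.

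The only other contribution to $b_{2j}$ comes from $\dim H=j$ and $H\subseteq H^\perp$. In an ordered basis of such a space, each vector is orthogonal to the all-ones vector and to its predecessors. There are therefore at most $2^{tj-\binom j2}$ such bases, and $(1+o(1))2^{tj-T(j)}$ when $j$ is fixed. Each space has $2^{j^2}\varphi_j$ ordered bases. It equals $\ker M^\top$ with probability at most $2^{-nj}$, and with probability $(1+o(1))2^{-nj}$ when $j$ is fixed. The contribution is thus at most $\kappa2^{j/2-\binom j2}$. For fixed $j$ it tends to $2^{j/2-T(j)}/\varphi_j=a_j$, since the probability $2^{-n}$ of a zero diagonal is negligible.
\end{proof}

\section{Spectral estimates and the Gaussian term}\label{s:spectral}

The characters of $\Sym_n$ are indexed by quadratic forms $Q(x)=\sum_{v\le v'}Q_{vv'}x_vx_{v'}$, through
$$\chi_Q(S)=(-1)^{\sum_{v\le v'}Q_{vv'}S_{vv'}}.$$
Let $b_Q$ be the polar form of $Q$, let $r(Q)$ be its rank, which is even, and let $\theta_Q:=2^{-n}\sum_x(-1)^{Q(x)}$. The Gauss sum $\theta_Q$ is zero unless $Q$ vanishes on $\ker b_Q$, in which case $|\theta_Q|=2^{-r(Q)/2}$. Forms $A$ with no square terms are identified with graphs, and
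$$f_t=\sum_A\theta_A^t\chi_A.$$
By~\cite[Lemma~3.2]{Ai}, for even $r\ge2$ the number of graphs with $r(A)=r$ and $\theta_A\ne0$ is at most
\begin{equation}\label{count}
 2^{\,n(r-1)-\binom r2+1}(1+2^{-r/2})^n.
\end{equation}

If $(V,q)$ is a quadratic space and $u\in V^n$, we write $Q_u(x):=q(\sum_vx_vu_v)$. Thus $Q_u=0$ exactly when the span of the $u_v$ is \emph{totally singular}, meaning that $q$ vanishes on it. If $q$ is non-degenerate, a totally singular subspace has dimension at most $\frac12\dim V$.

Let $f_t^{(2)}$ be the part of $f_t$ with $r(A)=2$, and put $g_t:=f_t-1-f_t^{(2)}$.

\begin{lemma}\label{high}
If $0\le s\le3\sqrt n$ and $n$ is large, then $\|g_{n-s}\|_2^2\le C2^{T(s)-n}+2^{-2n/3}$. Moreover, $\|g_t\|_2=o(\omega_t)$ uniformly for $t\ge n-\sqrt n$.
\end{lemma}

\begin{proof}
By~\eqref{count}, rank $r$ contributes at most $2^{1-n+rs-\binom r2}(1+2^{-r/2})^n$. The ranks $4\le r\le\log^2n$ give $2^{o(n)}(5/8)^n$ in total. For larger $r$ the last factor is bounded, and $rs-\binom r2=T(s)-\frac12(r-s)(r-s-1)$. This proves the first claim. The second follows for $0\le s\le\sqrt n$ because $\omega_t^2\ge\frac12(3/4)^n$. Each further step multiplies $\|g_t\|_2$ by at most $1/4$ and $\omega_t$ by $1/2$.
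\end{proof}

\subsection{Characters of rank two}

Equip $\F_2^2$ with the form $q(x,y)=xy$, whose zero set is $\Omega=\{00,01,10\}$. The graphs with $r(A)=2$ and $\theta_A\neq0$ are the $Q_u$ for which $u\in\Omega^n$ spans $\F_2^2$. Each arises from two such $u$ and has $\theta_A=1/2$. Call $u\in\Omega^n$ \emph{balanced} if each symbol occurs at most $0.35n$ times, and set
$$W:=(2\cdot3^n)^{-1/2}\sum_{u\text{ balanced}}\chi_{Q_u}.$$
Almost all $u$ are balanced, so
\begin{equation}\label{Wapprox}
 \|f_t^{(2)}\|_2\le\omega_t,\qquad\|f_t^{(2)}/\omega_t-W\|_2\to0.
\end{equation}

\begin{lemma}\label{clt}
$\E W^k\to\E\cN^k$ for every fixed $k$.
\end{lemma}

\begin{proof}
The number $(2\cdot3^n)^{k/2}\E W^k$ counts the balanced tuples $(u^1,\dots,u^k)$ for which the vectors $(u_v^1,\dots,u_v^k)$, $v\in[n]$, span a totally singular subspace $K$ of $(\F_2^2)^k$. There are boundedly many such $K$, each of dimension at most $k$. Fix one that contributes more than $o(3^{nk/2})$ tuples.

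Order the indices $1,\dots,k$ in any way. Let $K_i\subseteq\F_2^2$ consist of the $i$th components of those vectors of $K$ whose earlier components vanish. Then $\sum_i\dim K_i=\dim K$. Once the earlier words are chosen, each $u_v^i$ is confined to a coset of $K_i$. This leaves at most one choice for $u^i$ if $\dim K_i=0$, and at most $3^n$ if $\dim K_i=2$. If $\dim K_i=1$, the two cosets split $\Omega$ into a pair and a singleton, so balance leaves at most $2^{0.7n}$ choices. Since $2^{0.7}<\sqrt3$, we conclude that $\dim K=k$ and that no $K_i$ has dimension $1$, whatever the order. In particular $k$ is even.

Take the natural order and let $I=\{i:\dim K_i=2\}$. Then $|I|=k/2$ and $K$ projects bijectively onto $(\F_2^2)^I$. Hence $K$ is given by linear equations $x^j=\sum_{i\in I}L_{ji}x^i$ for $j\notin I$. An order that starts with $I\setminus\{i\}$ and continues with $j$ shows that each $L_{ji}$ is zero or invertible.

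There are at most $|K\cap\Omega^k|^n$ tuples, so we must have $|K\cap\Omega^k|=3^{k/2}$. That is, $\sum_iL_{ji}\Omega\subseteq\Omega$ for every $j\notin I$. Two $3$-element subsets of $\F_2^2$ have sumset $\F_2^2$, so at most one $L_{ji}$ is non-zero for each $j$. By balance exactly one is, and as it preserves $\Omega$ it is the identity or the coordinate swap. Every $i\in I$ is used by some $j$, since otherwise $K$ would contain the $i$th plane, which is not totally singular.

So $K$ is specified by a perfect matching of $[k]$, with a choice of identity or swap on each edge. There are $(k-1)!!\,2^{k/2}$ such subspaces, and each contributes $(1+o(1))3^{nk/2}$ tuples.
\end{proof}

\subsection{A projection}

Fix integers $L\ge R\ge3$. Let $\Lambda\subseteq\F_2^n$ be spanned by the last $L$ coordinate vectors. Write $S'$ and $D'$ for the leading $(n-L)\times(n-L)$ blocks of $S$ and $D$. For a form $Q$ put
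$$N(Q):=\Lambda\cap\ker b_Q.$$
Its codimension in $\Lambda$ is at most $r(Q)$. Let $\Pi$ be the orthogonal projection onto the span of those $\chi_Q$ for which this codimension is at least $R$. Note that $\Pi1=\Pi f_t^{(2)}=0$.

For a subspace $U\subseteq\Lambda$, let $P_U$ be the operator that averages a function over translations by the span of the matrices $\alpha y^\top+y\alpha^\top$, where $\alpha\in U$ and $y\in\F_2^n$. It keeps $\chi_Q$ if $U\subseteq N(Q)$ and annihilates it otherwise. By M\"obius inversion in the subspace lattice of $\Lambda$, there are constants $\gamma_U$, depending only on $R$ and $L$, such that
\begin{equation}\label{mobius}
 \mathrm{Id}-\Pi=\sum_{\dim U>L-R}\gamma_UP_U,\qquad\sum_U\gamma_U=1.
\end{equation}
In particular $\Pi$ is bounded on $L^1$. The translations above leave $S'$ unchanged, so $P_U$ and $\Pi$ commute with multiplication by functions of $S'$.

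\begin{lemma}\label{avg}
If $\sqrt n\le s\le2\sqrt n$ and $U\subseteq\Lambda$, then
$\|P_Ug_{n-s}\|_2^2\le C\big(2^{-s\dim U}\lambda_s^{-1}+2^{-2n/3}\big)$.
\end{lemma}

\begin{proof}
Let $h=\dim U$, and choose $n-h$ coordinate vectors that span a complement of $U$. If $U\subseteq\ker b_A$ and $\theta_A\ne0$, then the form $A$ is constant on cosets of $U$. It is therefore determined by its induced subgraph on these $n-h$ vertices, which has the same rank and the same Gauss sum. Now apply Lemma~\ref{high} with $(n-h,s-h)$ in place of $(n,s)$.
\end{proof}

\section{Decorrelation of diagonal shifts}\label{s:decor}

Put $\delta=10^{-3}$. Two diagonal matrices are \emph{far} if they differ in more than $\delta n$ entries, and \emph{near} otherwise. We first show that completions of large corank seldom lie near each other.

\begin{lemma}\label{near}
Let $S_0$ be a random symmetric matrix of size at most $n$, with corank $c$ and with a law invariant under congruence. Then, uniformly for $c\ge\sqrt n/2$,
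$$\sum_{D\ne0,\ D\text{ near }0}\Pr\big(\cork(S_0+D)\ge c\big)=o(1).$$
If $c\ge4\sqrt n$, the same holds for the sum over all $D\ne0$.
\end{lemma}

\begin{proof}
Let $D$ have weight $w\ge1$. By invariance we may replace $D$ by $\sum_{i\le w}x_ix_i^\top$, where the $x_i$ are uniform subject to being linearly independent. Dropping this condition costs a factor of at most $\kappa$.

Let $c_i$ be the corank after $i$ of these terms have been added to $S_0$. It changes by at most one at each step. It goes down unless the new vector is orthogonal to the current kernel, which has probability $2^{-c_i}$.

Suppose $c_w\ge c$, and let $l\le w$ be maximal such that $c_{w-l},\dots,c_w\ge c/2$. Either $l=w$, or $c_{w-l}=\lceil c/2\rceil$ and so $l\ge\lfloor c/2\rfloor$. In both cases $c_{w-l}\le c_w$, so at least half of the last $l$ steps do not go down. For large $c$ we obtain
$$
 \Pr\big(\cork(S_0+D)\ge c\big)\le\kappa\sum_{l\ge\min(w,\lfloor c/2\rfloor)}2^l2^{-cl/4}\le2^{-c\min(w,c)/9}.
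$$
The weights $w\le c$ contribute at most $\sum_{w\ge1}(n2^{-c/9})^w=o(1)$. Every other $D$ contributes at most $2^{-c^2/9}$. At most $2^{n/80}$ matrices are near $0$, and there are at most $2^n$ in all, which gives both claims.
\end{proof}

The next estimate is the core of the paper.

\begin{proposition}\label{key}
For all positive integers $k$ and $B$ there is $R_0=R_0(k,B)\ge3$ such that the following holds whenever $L\ge R\ge R_0$. Let $1\le l\le k$, and let $D_1,\dots,D_l$ be diagonal matrices such that $D_1'$ is far from each of $D_2',\dots,D_l'$. Let $h_i(S)=\phi_i(\cork(S+D_i))$ with $|\phi_i|\le1$. Let $\psi$ be a function of $S'$ with $|\psi|\le1$, and let $r(Q)\le2k$. Then
$$\Big|\E\Big[\psi\,\chi_Q\prod_{i=1}^l\Pi h_i\Big]\Big|\le C2^{-Bn}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to exponential functions of the corank.}
The coranks of $S+D_i$ and $S'+D_i'$ differ by at most $L$. Lagrange interpolation at the points $2^{-L},\dots,2^L$ therefore gives
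$$h_i(S)=\sum_{j=0}^{2L}\psi_{ij}(S')\,2^{j\cork(S+D_i)},\qquad|\psi_{ij}|\le C.$$
The factors $\psi_{ij}$ commute with $\Pi$ and can be absorbed into $\psi$. So it is enough to bound $\E[\psi\chi_QG]$, where
$$G=\prod_{i=1}^l\Pi\big[2^{j_i\cork(S+D_i)}\big],\qquad0\le j_i\le2L.$$
Let $N=N(Q)$, which has codimension at most $2k$ in $\Lambda$. Since $P_N$ fixes $\psi\chi_Q$, we have $|\E[\psi\chi_QG]|\le\|P_NG\|_2$.

\medskip\noindent\emph{Step 2: expansion over totally singular subspaces.}
Let $V_i=\F_2^{j_i}\oplus\F_2^{j_i}$, with the form $q_i(x,y)=x\cdot y$. Counting the $X\in\F_2^{n\times j_i}$ with $SX=0$ gives
$$
 2^{j_i\cork S}=2^{-nj_i}\sum_{X,Y\in\F_2^{n\times j_i}}(-1)^{\operatorname{tr}(Y^\top SX)}
 =2^{-nj_i}\sum_{u^i\in V_i^n}\chi_{Q_{u^i}}(S).
$$
Let $V=\bigoplus_iV_i$ carry the form $q=\sum_iq_i$, and put $J=\sum_ij_i$. For $\tau\in\F_2^l$ write $q_\tau=\sum_i\tau_iq_i$. The \emph{type} of a vertex $v$ is $\tau(v)=((D_i)_{vv})_{i\le l}$. Then
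$$G=2^{-nJ}\sum_u\chi_{Q_u}\prod_v(-1)^{q_{\tau(v)}(u_v)},$$
where the sum is over those $u=(u^1,\dots,u^l)\in V^n$ for which every $N(Q_{u^i})$ has codimension at least $R$ in $\Lambda$. By Parseval's identity,
\begin{equation}\label{parseval}
 \|P_NG\|_2^2=2^{-2nJ}\sum_{u,\tilde u}\prod_v(-1)^{q_{\tau(v)}(u_v)+q_{\tau(v)}(\tilde u_v)},
\end{equation}
where $u$ and $\tilde u$ both satisfy this codimension condition, $Q_u=Q_{\tilde u}$, and $N\subseteq N(Q_u)$.

We now work in $V\oplus V$, of dimension $4J$, with the form $q\oplus q$ and its polar form $b$. Let $K_0$ be the span of the vectors $x_v=(u_v,\tilde u_v)$, $v\in[n]$. For $\alpha\in\Lambda$ put $u_\alpha=\sum_v\alpha_vu_v$, which involves only the last $L$ vertices. The conditions in~\eqref{parseval} depend only on $K_0$ and the last $L$ of the $x_v$. They imply the following.
\begin{enumerate}[label=(\alph*)]
\item $K_0$ is totally singular.
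\item $(u_\alpha,0)\in K_0^\perp$ for every $\alpha\in N$.
\item The space $\{\alpha\in\Lambda:(u^1_\alpha,0)\in K_0^\perp\}$, which is $N(Q_{u^1})$, has codimension at least $R$ in $\Lambda$.
\end{enumerate}

Fix $K_0$ and the last $L$ vectors; there are boundedly many choices. By M\"obius inversion, the indicator that the $x_v$ span $K_0$ is a bounded linear combination of the indicators that they all lie in $K$, over subspaces $K\subseteq K_0$. For each $K$ the sum in~\eqref{parseval} factorises over the first $n-L$ vertices.

Let $\Delta=2J-\dim K$, which is non-negative by (a). Let $e_\tau$ be the projection of $V\oplus V$ onto both copies of the summands $V_i$ with $\tau_i=1$. The polar form of $q_\tau\oplus q_\tau$ is $b(e_\tau\,\cdot,\cdot)$; let $r_\tau$ be its rank on $K$. The Gauss sum at $v$ has modulus at most $|K|2^{-r_{\tau(v)}/2}$. So the term belonging to $K$ has modulus at most
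\begin{equation}\label{term}
 2^{-n\Delta}\prod_{v\le n-L}2^{-r_{\tau(v)}/2}.
\end{equation}

\medskip\noindent\emph{Step 3: every term is small.}
Let $2\le i\le l$. Since $D_1'$ and $D_i'$ are far, some type $\tau$ with $\tau_1\ne\tau_i$ occurs at least $2^{-k}\delta n$ times among the first $n-L$ vertices. As $b$ vanishes on $K$, complementing $\tau$ does not change $r_\tau$. Let $\tau^{(i)}$ be whichever of $\tau$ and its complement has first entry $1$, so that its $i$th entry is $0$. Put $r=\max_{i\ge2}r_{\tau^{(i)}}$, with $r=0$ if $l=1$. Then~\eqref{term} is at most $2^{-2^{-k-1}\delta n(\Delta+r)}$.

It remains to show that $\Delta+r$ is large. The space $K$ has codimension $2\Delta$ in $K^\perp$, and $\{x\in K:e_\tau x\in K^\perp\}$ has codimension $r_\tau$ in $K$. Hence $\{x\in K:e_\tau x\in K\}$ has codimension at most $r_\tau+2\Delta$ in $K$. The product $e=e_{\tau^{(2)}}\cdots e_{\tau^{(l)}}$ is the projection onto $V_1\oplus V_1$. Applying its factors one at a time, we see that $\{x\in K:ex\in K\}$ has codimension at most $(l-1)(r+2\Delta)$ in $K$.

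By (b), $(u_\alpha,0)\in K^\perp$ for all $\alpha\in N$. So, on a subspace of $N$ of codimension at most $2\Delta+(l-1)(r+2\Delta)$, both $(u_\alpha,0)$ and $e(u_\alpha,0)=(u_\alpha^1,0)$ lie in $K$. By (a) we have $K\subseteq K_0\subseteq K_0^\perp$. Thus (c) gives
$$R\le2k+2\Delta+(l-1)(r+2\Delta)\le2k+2k(\Delta+r).$$
Therefore $\|P_NG\|_2^2\le C2^{-2^{-k-1}\delta n(R-2k)/(2k)}$. This is at most $C2^{-2Bn}$ once $R$ is large in terms of $k$ and $B$.
\end{proof}

\section{Joint moments of the completion counts}\label{s:moments}

In this section a \emph{level} is an integer $c$ with $\sqrt n\le c\le\sigma_n+1$. For a level $c$ and a diagonal matrix $D'$ of size $n-L$, let $\zeta_{c,D'}$ be the number of extensions $D$ of $D'$ with $\cork(S+D)=c$. Thus $Z_c=\sum_{D'}\zeta_{c,D'}$. Put
$$\cC(c'):=\{D':\cork(S'+D')=c'\}.$$
Call $D'\in\cC(c-L)$ \emph{isolated} if no other matrix $D''$ near $D'$ has $\cork(S'+D'')\ge c-L$. Let $\cI_c$ be the set of isolated elements of $\cC(c-L)$, and set
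$$Z_c^\circ:=\sum_{D'\in\cI_c}\zeta_{c,D'}.$$
The sets $\cI_c$ are disjoint and depend only on $S'$. Any two distinct elements of their union are far, by the isolation of the one with the smaller corank.

If $D'\in\cC(c-L)$, then $\cork(S+D)=c$ means that $S+D$ has the same rank as $S'+D'$. This requires
\begin{equation}\label{perp}
 x^\top Y=0\qquad\text{for all }x\in\ker(S'+D'),
\end{equation}
where $Y$ is the upper right $(n-L)\times L$ block of $S$. It also determines the lower right block of $S+D$. Hence $\zeta_{c,D'}\in\{0,1\}$ for these $D'$.

\begin{lemma}\label{variance}
Let $L\ge R\ge R_0(2,3)$. Uniformly over all levels $c$, we have $\E|\cC(c-L)|\le C\lambda_c2^{Lc}$ and
$$
 \|Z_c-Z_c^\circ\|_1=o(\lambda_c),\qquad
 \|\Pi(Z_c-Z_c^\circ)\|_2^2=o(\lambda_c),\qquad
 \|\Pi Z_c^\circ\|_2^2\le(1+o(1))\lambda_c.
$$
\end{lemma}

\begin{proof}
Border a symmetric matrix of corank $c'$ with a uniformly random row and column. The corank goes down by one unless the new column lies in the old column space, which has probability $2^{-c'}$. In that case it stays or goes up by one, with equal probability.

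So for $D'\in\cC(c')$, the conditional mean $\E[\zeta_{c,D'}\mid S']$ is a number $\nu(c')$ that depends only on $c'$ and $c$. It vanishes unless $|c'-c|\le L$, and $\nu(c-L)=2^{L+T(c-L)-T(c)}$. By~\eqref{corank}, $\E|\cC(c')|\sim\beta2^{n-L-T(c')}$, which gives the bound on $\E|\cC(c-L)|$. Since $\E Z_c\sim\lambda_c$, it also gives
\begin{equation}\label{paths}
 \nu(c-L)\,\E|\cC(c-L)|\sim\lambda_c,\qquad\sum_{c'>c-L}\nu(c')\,\E|\cC(c')|=o(\lambda_c).
\end{equation}
By Lemma~\ref{near}, $\E|\cC(c-L)\setminus\cI_c|=o(\E|\cC(c-L)|)$. The $L^1$ estimate follows.

Now let $\mathcal B\subseteq\cC(c')$ be a set depending only on $S'$, and expand $\|\sum_{D'\in\mathcal B}\Pi\zeta_{c,D'}\|_2^2$ as a sum over pairs. By Proposition~\ref{key}, the far pairs contribute $O(4^n2^{-3n})=o(\lambda_c)$. Conditionally on $S'$, the operator $\Pi$ is still an orthogonal projection. So each remaining pair contributes at most $2^L\nu(c')$, by Cauchy--Schwarz and $\zeta_{c,D'}\le2^L$. When $c'=c-L$ the factor $2^L$ can be omitted. By Lemma~\ref{near}, the expected number of remaining pairs is $\E|\mathcal B|+o(\E|\cC(c')|)$.

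Apply this with $\mathcal B=\cI_c$, with $\mathcal B=\cC(c-L)\setminus\cI_c$, and with $\mathcal B=\cC(c')$ for each $c-L<c'\le c+L$. Both $L^2$ estimates then follow from~\eqref{paths}.
\end{proof}

\begin{proposition}\label{joint}
Fix an even $k\ge2$, let $R=\max\{R_0(k,2k+1),R_0(2,3)\}$, and let $L=(2k+1)R$. Take a fixed number of distinct levels $c=c(n)$, for each of which $\lambda_c$ has a limit in $(0,\infty]$. Then there are random variables $X_c$ with
$$\|X_c-\lambda_c^{-1/2}\Pi Z_c\|_1\to0$$
such that the mixed moments of order at most $k$ of $((X_c)_c,W)$ converge to those of the independent variables $((\xi(\lim\lambda_c))_c,\cN)$.
\end{proposition}

\begin{proof}
Let $\cG$ be the event that $|\cC(c-L)|\le n\,\E|\cC(c-L)|$ for each of the chosen levels. It depends only on $S'$, and $\Pr(\cG)\to1$. Define
$$X_c:=\one_\cG\,\lambda_c^{-1/2}\,\Pi Z_c^\circ.$$
The $L^1$ approximation follows from Lemma~\ref{variance} and Cauchy--Schwarz.

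Fix one of the levels $c$. Write $\epsilon=\lambda_c^{-1/2}$, which is bounded, and abbreviate $X=X_c$, $\zeta_{D'}=\zeta_{c,D'}$ and $\eta_{D'}=\Pi\zeta_{D'}$. Then $X=\one_\cG\,\epsilon\sum_{D'\in\cI_c}\eta_{D'}$.

\medskip\noindent\emph{Step 1: the part removed by $\Pi$.}
We claim that
\begin{equation}\label{Gamma}
 \Gamma:=\one_\cG\,\epsilon^2(\mathrm{Id}-\Pi)Z_c^\circ\qquad\text{satisfies}\qquad\|\Gamma-1\|_k\to0.
\end{equation}
Let $\dim U>L-R$ and $D'\in\cC(c-L)$. The random translation that defines $P_U$ adds independent uniform elements of $U$ to the vectors $x^\top Y$, as $x$ runs through a basis of $\ker(S'+D')$. So~\eqref{perp} gives
\begin{equation}\label{pointwise}
 0\le P_U\zeta_{D'}\le2^{-(c-L)\dim U}\le C2^{-c(L-R+1)}.
\end{equation}
On $\cG$ it follows that $\epsilon^2P_UZ_c^\circ\le Cn2^{(R-1)c}\le2^{Rc}$ for large $n$.

On the other hand, $\epsilon^2P_UZ_c^\circ\le C+CP_Uf_{n-c}$ by~\eqref{compare}. By Lemma~\ref{avg} and~\eqref{Wapprox},
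$$\|P_Uf_{n-c}-1\|_2^2\le C2^{-(L-R)c}=C2^{-2kRc}.$$
Chebyshev's inequality shows that $\epsilon^2P_UZ_c^\circ$ exceeds a suitable constant with probability $O(2^{-2kRc})$. Hence $\one_\cG\,\epsilon^2P_UZ_c^\circ$ is bounded in $L^{2k}$. It tends to $1$ in $L^1$, by the last display,~\eqref{compare} and Lemma~\ref{variance}. It therefore tends to $1$ in $L^k$, and~\eqref{Gamma} follows from~\eqref{mobius}.

\medskip\noindent\emph{Step 2: power sums.}
By~\eqref{mobius} and~\eqref{pointwise}, $|\eta_{D'}-\zeta_{D'}|\le\ell:=C2^{-c(L-R+1)}$ for $D'\in\cI_c$. Since $\zeta_{D'}\in\{0,1\}$, for $2\le j\le k$ we have
$$|\eta_{D'}^j-\zeta_{D'}|\le C(\ell\,\zeta_{D'}+\ell^2).$$
On $\cG$ we have $\epsilon^2|\cI_c|\ell^2\le Cn2^{Lc}\ell^2=o(1)$, because $L\ge2R$. Also $\one_\cG\,\epsilon^2Z_c^\circ=\epsilon X+\Gamma$. Consequently
\begin{equation}\label{powers}
 \one_\cG\,\epsilon^2\sum_{D'\in\cI_c}\eta_{D'}^j=1+\epsilon X+\mathcal E_j,\qquad
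 \|\mathcal E_j\|_k=o(1)\,(1+\|X\|_k).
\end{equation}

\medskip\noindent\emph{Step 3: the recursion.}
Let $H$ be a monomial in $W$ and the variables belonging to the other levels. Let $a\ge0$ satisfy $a+1+\deg H\le k$. Expand
$$\E\Big[\one_\cG\sum_{D'\in\cI_c}\epsilon\,\eta_{D'}\,(X-\epsilon\eta_{D'})^aH\Big]$$
into at most $C4^{kn}$ terms with bounded coefficients. The summand indexed by $D'$ has been removed from each factor $X$, and all other isolated matrices are far from $D'$. The factors $W$ supply a character of rank at most $2k$. So each non-zero term has the form treated in Proposition~\ref{key}, with $\psi$ a product of indicators. As $B=2k+1$, the whole expression is $o(1)$.

Subtract this expression from $\E[X^{a+1}H]$ and use~\eqref{powers}. This gives
\begin{equation}\label{recursion}
 \E[X^{a+1}H]=\sum_{j=1}^a(-1)^{j-1}\binom aj\epsilon^{j-1}\,
 \E\big[(1+\epsilon X+\mathcal E_{j+1})X^{a-j}H\big]+o(1).
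\end{equation}
With $H=1$ and $a=k-1$ we get $\|X\|_k^k\le C(1+\|X\|_k)^{k-1}$. So every $X_c$ is bounded in $L^k$, as is $W$ by Lemma~\ref{clt}. By H\"older's inequality, the terms $\mathcal E_{j+1}$ in~\eqref{recursion} now contribute $o(1)$.

Without its error terms, and with $H=1$, the recursion~\eqref{recursion} is the one satisfied by the moments of $\xi(\epsilon^{-2})$. For $\epsilon>0$ this is the identity $\E[Pg(P-1)]=\lambda\E g(P)$ for $P=\Po(\lambda)$. For $\epsilon=0$ it is $\E\cN^{a+1}=a\E\cN^{a-1}$. Induction on $a$ yields
$$\E[X^aH]=\E[\xi(\lim\lambda_c)^a]\,\E H+o(1)\qquad(a+\deg H\le k).$$
Remove the levels one at a time in this way, and finish with Lemma~\ref{clt}.
\end{proof}

\section{Lower tail: the size of the support}\label{s:lower}

\begin{proposition}\label{lower}
If $0\le s<n$ and $T(s)-n\to+\infty$, then $1-d_n(n-s)\sim\bar\lambda_s$.
\end{proposition}

\begin{proof}
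Let $t=n-s$. The matrix $M^\top M$ either lies in $\cO_s$ or has corank greater than $s$. Hence
$$\E\min(f_t,1)\le\Pr(f_t>0)\le\bar\lambda_s+\sum_{c>s}\E Z_c=(1+o(1))\bar\lambda_s.$$
Conversely, $\bar\lambda_s\to0$, so~\eqref{density} shows that $f_t\ge1$ whenever $Z_s^*\ge1$. With $S_1$ uniform in $\cO_s$,
$$
 \Pr(Z_s^*\ge1)\ge\E Z_s^*-\E[Z_s^*(Z_s^*-1)]=\bar\lambda_s\Big(1-\sum_{D\ne0}\Pr(S_1+D\in\cO_s)\Big).
$$
We must show that the last sum is $o(1)$. By Lemma~\ref{near}, it suffices to treat $s<4\sqrt n$ and matrices $D$ of weight $w>\delta n$.

Let $S_2$ and $S_3$ be uniform in $\cO_s$ and $\cO_{n-w}$, with $S_1,S_2,S_3$ independent. Each $S_i$ is the Gram matrix of a uniform matrix conditioned to have full rank, an event of probability at least $1/\kappa$. By congruence invariance and Fourier inversion,
$$
 \Pr(S_1+D\in\cO_s)=|\cO_s|\Pr(S_1+S_2+S_3=0)\le\kappa^3|\cO_s|\,2^{-T(n)}\sum_Q|\theta_Q|^{2t+w}.
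$$
A form of rank $r$ with $\theta_Q\ne0$ equals $Q_u$ for some $u\in(\F_2^r)^n$ and one of the two types of non-degenerate form on $\F_2^r$. There are thus at most $2^{rn+1}$ of them, and the sum over $Q$ is at most
$$1+\sum_{r\ge2}2^{1-r(w/2-s)}=1+o(1).$$
Since $|\cO_s|2^{-T(n)}=2^{-n}\bar\lambda_s$, these $D$ contribute $O(\bar\lambda_s)=o(1)$ in total.
\end{proof}

\section{Proof of the sharp asymptotics}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Item (i) is Proposition~\ref{lower}. For (iv), Lemma~\ref{high} and~\eqref{Wapprox} give $\|(f_t-1)/\omega_t-W\|_2\to0$. Lemma~\ref{clt} gives $\E|W|\to\sqrt{2/\pi}$. Hence $d_n(t)\sim\omega_t/\sqrt{2\pi}$, as claimed.

For (iii), put $\rho=(\lambda_s^{-1}+\omega_t^2)^{1/2}$. It is enough to show that every subsequence has a further subsequence along which the claim holds. We may therefore assume that
$$
 \lambda_s^{-1/2}/\rho\to x,\qquad\omega_t/\rho\to y,\qquad
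 \lambda_{s+i}\to\lambda^{(i)}\in[0,\infty]\quad\text{for every }i\ge0.
$$
Here $x^2+y^2=1$ and $\lambda^{(0)}>0$. We may also assume that some $c^*\in\{\sigma_n,\sigma_n+1\}$ satisfies $\liminf\lambda_{c^*}>0$ and $\lambda_{c^*+1}\to0$. We shall prove that
\begin{equation}\label{limit}
 \frac{f_t-1}\rho\ \longrightarrow\ \Xi:=x\sum_{j\ge0}a_j\xi(\lambda^{(2j)})+y\cN
\end{equation}
in distribution and with convergence of the mean absolute value, where the summands of $\Xi$ are independent.

Fix an even $k$, and choose $R$ and $L$ as in Proposition~\ref{joint}. We have
$$f_t-1=f_t^{(2)}+\Pi f_t+(\mathrm{Id}-\Pi)g_t.$$
The last term has $L^2$ norm $o(\rho)$, by~\eqref{mobius}, Lemma~\ref{avg} and $\rho^2\ge\frac12(3/4)^n$. Next, Lemma~\ref{weights} gives
$$\sum_{c>c^*}p_c\le C(\lambda_{c^*+1}/\lambda_s)^{1/2}=o(\rho).$$
In~\eqref{density}, discarding $f^{\rm alt}$ and replacing $Z_c^*$ by $Z_c$ for $c\le c^*$ costs $O(2^{c^*-n})=o(\rho)$ in $L^1$. Since $\Pi$ is bounded on $L^1$, we obtain, up to an error $o(1)$ in $L^1$,
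\begin{equation}\label{expansion}
 \frac{f_t-1}\rho=yW+\frac{\lambda_s^{-1/2}}\rho\sum_{i=0}^{c^*-s}b_i\,\frac{\lambda_{s+i}}{\bar\lambda_{s+i}}\cdot\frac{\Pi Z_{s+i}}{\sqrt{\lambda_{s+i}}}.
\end{equation}
By Lemma~\ref{variance}, the last fraction has $L^2$ norm at most $1+o(1)$, uniformly in $i$.

Fix $I$. By Lemma~\ref{weights}, the terms with $i>I$ in~\eqref{expansion} have total $L^1$ norm at most $C_02^{-I/4}+o(1)$. The constant $C_0$ is absolute, and in particular does not depend on $k$. The terms with odd $i\le I$ tend to zero. For fixed $i$ and large $n$, the $i$th term is present exactly when $\lambda^{(i)}>0$.

Let $\Xi_I$ be obtained from $\Xi$ by keeping only $y\cN$ and the terms with $2j\le I$. Proposition~\ref{joint} provides variables $\Xi_{n,k}$ whose first $k$ moments converge to those of $\Xi_I$, and which satisfy
$$\limsup_{n\to\infty}\|(f_t-1)/\rho-\Xi_{n,k}\|_1\le C_02^{-I/4}.$$
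This holds for each fixed even $k$. If $k=k_n\to\infty$ slowly enough, then the same bound holds and all moments of $\Xi_{n,k_n}$ converge to those of $\Xi_I$. The variable $\Xi_I$ has a finite moment generating function. Hence $\Xi_{n,k_n}\to\Xi_I$ in distribution and $\E|\Xi_{n,k_n}|\to\E|\Xi_I|$. Letting $I\to\infty$ proves~\eqref{limit}.

Thus $d_n(t)/\rho\to\frac12\E|\Xi|$. The right-hand side of (iii), divided by $\rho$, has the same limit. Indeed, the law of $\xi(\lambda)$ is continuous on $[0,\infty]$, its variance is at most $1$, and $\sum_ja_j<\infty$. The limit is positive because $\lambda^{(0)}>0$ and $x^2+y^2=1$. This proves (iii).

In the setting of (ii), $\lambda_s=\beta2^k$ is constant, $\lambda_{s+1}\to0$ and $\omega_t\to0$. So~\eqref{limit} says that $f_t\to\Po(\lambda_s)/\lambda_s$ in distribution and that $d_n(t)\to\Phi(\lambda_s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mixcor}]
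Let $s=\sigma_{n-k_\varepsilon}$, so that $n-T(s)\ge k_\varepsilon$ and $n-T(s+1)\le k_\varepsilon-1$. Along a subsequence, each of these two differences is constant or diverges. Theorem~\ref{main} then gives
$$
 \limsup d_n(n-s)\le\Phi(\beta2^{k_\varepsilon})<\varepsilon<\Phi(\beta2^{k_\varepsilon-1})\le\liminf d_n(n-s-1).
$$
Since $d_n$ is non-increasing, the mixing time equals $n-s$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ballcor}]
The ball is the support of the walk at time $n-s$, and all its elements have minimum rank at most $n-s$. Both quantities therefore lie between $\Pr(f_{n-s}>0)$ and $\Pr(\sum_{c\ge s}Z_c\ge1)$. Again we may pass to subsequences.

If $T(s)-n\to+\infty$, the upper bound is $O(\lambda_s)=o(1)$. If $T(s)-n\to-\infty$, the lower bound is at least $1-d_n(n-s)\to1$.

If $T(s)-n$ is constant, then $f_{n-s}\to\Po(\lambda_s)/\lambda_s$ in distribution, so $Z_s\to\Po(\lambda_s)$ by~\eqref{compare}. With probability $1-o(1)$ we have $Z_s=Z_s^*$ and $Z_c=0$ for all $c>s$. Since $f_{n-s}>0$ whenever $Z_s^*\ge1$, both bounds tend to $1-e^{-\lambda_s}$.
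\end{proof}

\section{Discussion and open problems}\label{s:open}

Theorem~\ref{main} settles the first-order behaviour of the inversion walk in total variation. In particular, the subsequential limits of $d_n(t_n)$ are exactly $0$, $1$ and the numbers $\Phi(\beta2^k)$ for $k\in\mathbb Z$. So of the two outcomes suggested in~\cite[Section~7]{Ai}, the first is the closer: non-trivial limits exist, and they are indexed by the offset of $n$ from a triangular number, but there are infinitely many of them. The following questions remain.

\begin{enumerate}[leftmargin=1.8em,label=(\arabic*)]
\item \textbf{Rates of convergence.}
Our moment argument gives no rate in Theorem~\ref{main}(ii)--(iv). The sign of the leading correction in (ii) would determine $t_{\mix}^{(n)}(\varepsilon)$ at the exceptional values $\varepsilon=\Phi(\beta2^k)$.

\item \textbf{Restricted inversions.}
We have not treated the walk of~\cite{Ai} that inverts sets of one prescribed size. Its steps are not invariant under congruence, so~\eqref{density} is not available. For which sizes, if any, does a Poisson profile persist?

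\item \textbf{Inversion number of a random tournament.}
Corollary~\ref{ballcor} gives the distance to one fixed tournament. The inversion number is the distance to the nearest of the $n!$ transitive tournaments. Does the number of optimal completions have a Poisson limit in that problem as well?
\end{enumerate}

\end{document}
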